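\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,fullpage,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\qq}{\mathbb{Q}}
\newcommand{\cc}{\mathbb{C}}
\newcommand{\pp}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\renewcommand{\P}{\mathcal{P}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Mb}{\overline{\mathcal{M}}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\sH}{\mathsf{H}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sF}{\mathsf{F}}
\newcommand{\sU}{\mathsf{U}}
\newcommand{\sZ}{\mathsf{Z}}
\newcommand{\nf}{\mathrm{nf}}
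\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\CHur}{CHur}

\begin{document}
\title{Chow rings of Hurwitz spaces of composite degree}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\H_{k,g}$ be the Hurwitz space of smooth degree $k$, genus $g$ covers of $\pp^1$. Canning and Larson proved that for $k\leq 5$ its rational Chow groups in a fixed codimension are tautological for large $g$, provided that factoring covers are removed when $k=4$. We show that for the whole Hurwitz space this fails in every composite degree. For all composite $k$, the number of generators of the Chow ring grows at least linearly with $g$. For all composite $k$ with at most seven exceptions, there is a codimension $i$, independent of $g$, such that $A^i(\H_{k,g})$ has uncountable dimension for every large $g$. For $k=4$, we determine the Chow ring, factoring covers included, in codimension up to roughly $g/4$.
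\end{abstract}

\maketitle

\section{Introduction}

By theorems of Harer \cite{H} and Madsen--Weiss \cite{MW}, the rational cohomology of $\M_g$ is a polynomial ring on the kappa classes in degrees that are small compared with $g$. Whether the Chow ring behaves in the same way is an open question; see \cite{Lsurvey} for a recent survey of these rings. Hurwitz spaces are a natural testing ground for the question.

Write $\H_{k,g}$ for the stack of degree $k$ covers of $\pp^1$ by smooth connected curves of genus $g$, with arbitrary ramification, modulo automorphisms of $\pp^1$. It carries a universal cover $\alpha:\C\to\P$, with structure maps $f:\C\to\H_{k,g}$ and $\pi:\P\to\H_{k,g}$. The classes
\begin{equation}\label{tautgens}
f_*\big(c_1(\omega_f)^i\cdot\alpha^*c_1(\omega_\pi)^j\big)
\end{equation}
generate the \emph{tautological ring} $R^*(\H_{k,g})\subseteq A^*(\H_{k,g})$. Among them are the kappa classes and, up to a scalar, the divisor class $a_1=-\frac14f_*(c_1(\omega_f)\cdot\alpha^*c_1(\omega_\pi))$.

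Following work of Patel--Vakil \cite{PV} in degree $3$, Canning and Larson \cite{CL,CLtaut} proved that for $k=3,5$ the group $A^i(\H_{k,g})$ is tautological, of a finite dimension independent of $g$, once $g$ is large relative to $i$. For $k=4$ they proved the same for the open substack $\H_{4,g}^{\nf}$ of covers that do not factor through an intermediate curve. This left open the contribution of the factoring covers, as well as the behavior for $k\geq 6$.

We show here that their theorem does not extend to $\H_{k,g}$ for any composite $k$, and that for almost all composite $k$ even finite-dimensionality fails. Let $k=mr$ with $m,r\geq2$. Let $\Z_{m,h}$ be the stack of towers
\[
C\xrightarrow{\ \rho\ }C'\xrightarrow{\ \beta\ }\pp^1,\qquad \deg\rho=r,\quad \deg\beta=m,
\]
where $C$ has genus $g$ and $C'$ has genus $h$. Composition defines a finite map $\iota:\Z_{m,h}\to\H_{k,g}$. Its image has codimension
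\[
c_{m,h}=(r-1)(2h+2m-2),
\]
which does not depend on $g$. Set $z_{m,h}=\iota_*[\Z_{m,h}]$. When $k=4$, we abbreviate $z_{2,h}$ to $z_h\in A^{2h+2}(\H_{4,g})$. We work over $\cc$, with rational coefficients.

\begin{thm}\label{main}
Let $k=mr$ with $m,r\geq 2$. There is a constant $N$, depending only on $k$, for which the following hold.
\begin{enumerate}
\item Suppose $m\geq 6$, and let $i=c_{m,10}+37$. For every $g\geq 2Ni$, the vector space $A^i(\H_{k,g})$ has uncountable dimension. So does the kernel of the cycle class map on it.
\item If $g\geq 2Nc_{m,h}$, then $z_{m,h}$ is not in the subring generated by $R^*(\H_{k,g})$ and all classes of codimension less than $c_{m,h}$. In particular, the number of generators of $A^*(\H_{k,g})$ grows at least linearly with $g$.
\item Let $k=4$. In degrees at most $\frac{g-17}{4}$, there is an isomorphism
\[
A^*(\H_{4,g})\cong\frac{R^*(\H_{4,g})[z_0,z_1,z_2,\ldots]}{\big\langle\, z_hz_{h'},\ \ R^{\geq2}(\H_{4,g})\cdot z_h,\ \ (\kappa_1-3(h-1)a_1)z_h,\ \ a_1z_0\,\big\rangle},
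\]
where $h,h'$ range over all nonnegative integers. For $g\geq 4i+17$, we have
\[
\dim A^i(\H_{4,g})=\begin{cases}2& i=1\text{ or } i\geq5\\ 5& i=2\\ 3& i=3,4.\end{cases}
\]
\end{enumerate}
\end{thm}

\begin{rem}
Part (1) applies to every composite $k$ other than $4,6,8,9,10,15$ and $25$. The first example is $A^{67}(\H_{12,g})$. The seven exceptions are the composite numbers whose proper divisors are all at most $5$.
\end{rem}

\begin{rem}
Loci of double covers give non-tautological classes on $\M_g$, by work of van Zelm \cite{VZ} and of Arena et al.\ \cite{A+}. The codimension of those classes grows with $g$. Canning and Larson deduce from van Zelm's theorem that $A^*(\H_{4,12})\neq R^*(\H_{4,12})$ \cite[Section 1]{CL}. By part (3), $\H_{4,g}$ has a non-tautological class already in codimension $2$ for all $g\geq25$.
\end{rem}

\begin{rem}
The proof of part (1) produces a nonzero class of Hodge type $(c+37,c)$ in $H^{2c+37}(\H_{k,g})$ for all large $g$, where $c=c_{m,10}$. By the Madsen--Weiss theorem, nothing of the kind exists on $\M_g$. Factoring covers also have a visible effect in arithmetic, where they account for a positive proportion of quartic fields \cite{Bh}.
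\end{rem}

\begin{rem}
Theorem \ref{main} does not settle the two main positive questions in this area: whether the Chow groups of $\M_g$ stabilize, and whether those of the space of non-factoring covers stabilize for $k\geq6$. It also does not decide finite-dimensionality for $k=6,8,9,10,15,25$. The constant $N$ comes from a theorem of Landesman--Levy \cite{LL}, and we do not compute it.
\end{rem}

The main difficulty is to show that a class supported on factoring covers is nonzero. We compare $\H_{k,g}$ with a Hurwitz space of larger genus. After labeling the sheets over infinity, one can attach handles to a cover so that its monodromy group becomes $S_k$. Using \cite{LL}, we show that this operation is an isomorphism on low-degree cohomology when restricted to covers whose monodromy group was $S_k$ already. As it is defined on \emph{all} covers, it splits the Gysin sequence of the remaining locus. The cohomology of the spaces of towers therefore survives. To obtain uncountably many cycles, we take $h=10$ and pull back a holomorphic form from the universal Jacobian, whose canonical class was studied by Farkas--Verra \cite{FV}. Labeling the sheets loses some classes, so in degree $4$ we use a second argument, based on the resolution of the discriminant in \cite{CL}.

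Section \ref{conventions} fixes conventions and recalls a criterion for a Chow group to be uncountable. Section \ref{loci} describes the loci of factoring covers, and Section \ref{splitting} splits the Gysin sequence. Parts (1) and (2) of Theorem \ref{main} are proved in Section \ref{composite}, and part (3) in Section \ref{deg4}.

\section{Conventions and some Hodge theory}\label{conventions}

Chow groups and cohomology groups have rational coefficients, extended to $\cc$ when differential forms appear. For quotient stacks, they are defined through finite-dimensional approximations \cite{EG}.

\subsection{Cohomology with supports}
Let $X$ be smooth of dimension $n$ and let $F\subset X$ be closed. The group $H^j_F(X)$ is the Borel--Moore homology of $F$ in degree $2n-j$. It fits into an exact sequence of mixed Hodge structures
\begin{equation}\label{gysin}
H^{j-1}(X)\to H^{j-1}(X\smallsetminus F)\xrightarrow{\ \partial\ }H^j_F(X)\to H^j(X)\to H^j(X\smallsetminus F).
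\end{equation}
We use the following standard facts. For the last two, see \cite[Section 8.2]{D3} and \cite[Section 3.2]{D2}.
\begin{enumerate}
\item[(H1)] If $F$ has codimension at least $t$, then $H^j(X)\to H^j(X\smallsetminus F)$ is bijective for $j\leq 2t-2$.
\item[(H2)] Let $Z$ be smooth of dimension $n-c$. A proper map $\iota:Z\to F$ induces a map of $H^*(X)$-modules $\iota_*:H^{j-2c}(Z)\to H^j_F(X)$, compatible with cycle classes and with restriction to open subsets of $X$. It is an isomorphism if $\iota$ is finite and bijective.
\item[(H3)] If $\iota$ is surjective, the image of $\iota_*$ contains the lowest weight part $W_jH^j_F(X)$.
\item[(H4)] A nonzero holomorphic form on a connected smooth projective variety has nonzero cohomology class on every dense open subset.
\end{enumerate}

\subsection{A criterion for uncountability}
The next lemma is a form of the argument of Mumford \cite{Mum0} and Bloch--Srinivas \cite{BS}. We include the proof because $X$ is not assumed to be proper.

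\begin{lem}\label{BSlem}
Let $X$ be a smooth variety, let $T$ be a connected smooth projective variety of dimension $p>0$, and let $\Gamma\in A^i(T\times X)$. Suppose that $\Gamma_*(\omega)\neq0$ in $H^{2i-p}(X)$ for some holomorphic $p$-form $\omega$ on $T$. Then the restrictions $\Gamma_t\in A^i(X)$, for $t\in T(\cc)$, take uncountably many values.
\end{lem}

\begin{proof}
Choose a countable algebraically closed field $K\subset\cc$ over which $X$, $T$ and $\Gamma$ are defined. There are uncountably many points of $T(\cc)$ that are generic over $K$ and pairwise algebraically independent. If the lemma fails, two of them satisfy $\Gamma_t=\Gamma_{t'}$.

Let $K'$ be the algebraic closure of $K(t')$, so that $t$ is a generic point of $T_{K'}$. Extension of the base field is injective on rational Chow groups. Hence $\Gamma-T\times\Gamma_{t'}$ vanishes over the generic point of $T_{K'}$, and is supported on $D\times X$ for a proper closed subset $D\subset T$. Such a class annihilates $\omega$, because $\omega$ pulls back to zero on a resolution of $D$. The class $T\times\Gamma_{t'}$ annihilates $\omega$ because $p\neq 2p$. Thus $\Gamma_*(\omega)=0$, a contradiction.
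\end{proof}

\subsection{The framed Hurwitz space}
Fix $k$, and let $b=2g+2k-2$ be the degree of the branch divisor. The stack $\H_{k,g}$ is smooth of dimension $b-3$.

Let $\sH_g$ be the space of degree $k$, genus $g$ covers $\alpha:C\to\pp^1$ of a fixed line that are unramified over $\infty$, together with a numbering of $\alpha^{-1}(\infty)$. It is a smooth variety of dimension $b$, and the forgetful map $\sH_g\to\H_{k,g}$ is smooth and surjective. Each point of $\sH_g$ has a monodromy group, which is a transitive subgroup of $S_k$. This group is a constructible function of the point, and the monodromy group of a cover is contained in that of every nearby cover. Hence the covers with monodromy group $S_k$ form a Zariski open subset $\sP_g\subset\sH_g$. We write
\[
\sF=\sH_g\smallsetminus\sP_g.
\]

\begin{lem}\label{tautframed}
The pullback of a tautological class to $\sH_g$ is a polynomial in the kappa classes.
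\end{lem}

\begin{proof}
Over $\sH_g$, the class $\alpha^*c_1(\omega_\pi)$ is $-2$ times the sum of the $k$ sections lying over $\infty$. These sections are disjoint and have trivial normal bundles. So the classes \eqref{tautgens} with $j\geq1$ are constant or zero.
\end{proof}

\section{Loci of factoring covers}\label{loci}

\subsection{Basic properties}
Fix a factorization $k=mr$ with $m,r\geq2$. For a tower in $\Z_{m,h}$, the branch divisors of $\beta$ and $\rho$ have degrees
\[
b'=2h+2m-2\qquad\text{and}\qquad b''=2g-2-r(2h-2)=b-rb'.
\]

\begin{lem}\label{finite}
The stack $\Z_{m,h}$ is smooth of pure dimension $b-3-c_{m,h}$, and the map $\iota:\Z_{m,h}\to\H_{k,g}$ is finite.
\end{lem}

\begin{proof}
The normal sheaf of $\rho$ is torsion of length $b''$, so $\Z_{m,h}\to\H_{m,h}$ is smooth of relative dimension $b''$. Thus $\Z_{m,h}$ is smooth of dimension $b'+b''-3=b-3-(r-1)b'$.

The map $\iota$ is representable. It has finite fibers, since a finite separable field extension has finitely many intermediate fields. To check the valuative criterion, let $C\to P$ be a family of smooth covers over a discrete valuation ring, and suppose the generic fiber factors. The only possible extension of the intermediate curve is the normalization $C'$ of $P$ in its function field. As $C$ is normal, there is a finite map $\rho:C\to C'$, and the trace divided by $r$ splits the inclusion $\O_{C'}\to\rho_*\O_C$. The splitting persists on the special fiber. A subring of a normal domain that is a direct summand, as a module over the subring, is again a normal domain. So the special fiber of $C'$ is a smooth connected curve, and $C\to C'\to P$ is a family of towers.
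\end{proof}

We set $\sZ_{m,h}=\Z_{m,h}\times_{\H_{k,g}}\sH_g$. This is a smooth variety with a finite map to $\sF$, again called $\iota$.

\subsection{Towers with maximal monodromy}
Let $G\subset S_k$ be transitive. The transpositions in $G$ generate a normal subgroup $G^{\mathrm{tr}}$, which is the product of the symmetric groups on its orbits. These orbits form a block system for $G$. They refine every block system with blocks of size at least $2$, since a transposition cannot move such a block.

Let $\sU_m\subset\sH_g$ be the open set of covers whose monodromy group contains a conjugate of the wreath product $S_r\wr S_m$. Put $\sZ_{m,h}^\circ=\iota^{-1}(\sU_m)$.

\begin{lem}\label{wreath}
The map $\coprod_h\sZ^\circ_{m,h}\to\sF\cap\sU_m$ is finite and bijective. Consequently,
\begin{equation}\label{thom}
H^j_{\sF\cap\sU_m}(\sU_m)\cong\bigoplus_hH^{j-2c_{m,h}}(\sZ^\circ_{m,h})
\end{equation}
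as modules over $H^*(\sH_g)$.
\end{lem}

\begin{proof}
Suppose $G$ contains $S_r\wr S_m$. The orbits of $G^{\mathrm{tr}}$ are unions of the $m$ standard blocks, on which $S_m$ acts primitively. So either there is a single orbit and $G=S_k$, or the orbits are the standard blocks and $G=S_r\wr S_m$. In the second case, $G$ has exactly one block system with blocks of size $r$. Thus a cover in $\sF\cap\sU_m$ comes from exactly one tower. Only finitely many $h$ occur, so the statement follows from Lemma \ref{finite} and (H2).
\end{proof}

\begin{lem}\label{exist}
Suppose $b''\geq 2r-2$. Let $\beta:C'\to\pp^1$ be a simply branched cover of degree $m$ and genus $h$. Let $B\subset C'$ be a set of $b''$ points whose images under $\beta$ are distinct and are not branch points of $\beta$. Then there is a cover $\rho:C\to C'$ of degree $r$, with branch divisor $B$, such that $\beta\circ\rho$ has monodromy group $S_r\wr S_m$. In particular, $\sZ^\circ_{m,h}$ is nonempty.
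\end{lem}

\begin{proof}
Take standard generators of $\pi_1(C'\smallsetminus B)$ and send those coming from the handles to the identity. The number $b''$ is even. We send the loops around the points of $B$ to transpositions, in equal consecutive pairs, using each of $(1\,2),\ldots,(r-1\ r)$. This defines $\rho$, with monodromy group $S_r$.

Let $G$ be the monodromy group of $\beta\circ\rho$. The local monodromy at a point of $\beta(B)$ is a transposition, so $G^{\mathrm{tr}}$ is nontrivial. Its orbits refine the fibers of $\rho$, and $\rho$ has no intermediate cover, so they equal the fibers of $\rho$. Hence $G$ contains $(S_r)^m$. It also surjects onto the monodromy group $S_m$ of $\beta$.
\end{proof}

\section{Splitting the Gysin sequence}\label{splitting}

\subsection{Set up}
We first recall the stability theorem of Landesman and Levy, which extends earlier work of Ellenberg--Venkatesh--Westerland \cite{EVW}. Let $\nu=(\nu_\lambda)$ be a collection of nonnegative integers indexed by the nontrivial conjugacy classes $\lambda$ of $S_k$. We write $\tau$ for the class of transpositions.

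Let $\CHur_\nu$ be the space of degree $k$ covers of a disc with monodromy group $S_k$, with sheets numbered over a boundary point, and with exactly $\nu_\lambda$ branch points of class $\lambda$. It is a covering space of a configuration space of colored points. Given a transposition, one can adjoin a branch point with that monodromy near the boundary. This defines a stabilization map $\CHur_\nu\to\CHur_{\nu+\tau}$, where $\nu+\tau$ is obtained by increasing $\nu_\tau$ by one.

\begin{thm}[Landesman--Levy {\cite[Theorem 1.4.1]{LL}}]\label{LLthm}
There are constants $I,J\geq0$, depending only on $k$, such that stabilization by any transposition induces an isomorphism $H_j(\CHur_\nu)\to H_j(\CHur_{\nu+\tau})$ whenever $\nu_\tau>Ij+J$.
\end{thm}

The theorem in \cite{LL} concerns an arbitrary finite rack and one of its components. We apply it to the union of the classes with $\nu_\lambda>0$ and to the component $\tau$. For fixed $k$ there are finitely many such racks, so the constants can be chosen uniformly. From now on we set
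\[
N=2I+J+2
\]
and assume $g\geq N$.

We next define an operation on all of $\sH_g$. Put $g^+=g+k-1$ and $b^+=b+2k-2$. Let $\sH_g^{<1}\subset\sH_g$ be the open set where all branch points lie in the open unit disc. If $M(\alpha)$ is the largest absolute value of a branch point of $\alpha$, then $\alpha\mapsto\alpha/(1+M(\alpha))$ is a homeomorphism $\sH_g\to\sH_g^{<1}$. It preserves the source curve, the ramification type and the monodromy group.

Choose disjoint round discs $E_1,\ldots,E_{k-1}$ in the annulus $2<|x|<3$. In each $E_a$, choose two small disjoint open discs $D_a,D_a'$, and put $D=\prod_a D_a\times D_a'$. A cover in $\sH_g^{<1}$ is trivial outside the unit disc, with sheets numbered by the framing. Given a point $(x_a,x_a')_a\in D$, cut sheets $a$ and $a+1$ along the segment from $x_a$ to $x_a'$ and reglue them crosswise, for each $a$. This construction works in holomorphic families. The monodromy group of the new cover contains every $(a\ a+1)$, so it equals $S_k$. We obtain a continuous injection
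\[
\sigma:\sH_g^{<1}\times D\to\sP_{g^+}.
\]
Both sides are manifolds of complex dimension $b^+$, so $\sigma$ is an open embedding. Fixing a point of $D$ and using the homeomorphism above gives a continuous map
\[
s:\sH_g\to\sP_{g^+}.
\]
On the underlying surface bundles, $s$ replaces one trivial bundle of subsurfaces by another. By additivity of the kappa classes \cite{Mi},
\begin{equation}\label{kappa}
s^*\kappa_j=\kappa_j\quad\text{in } H^{2j}(\sH_g)\quad\text{for all } j\geq1.
\end{equation}

\subsection{Stability with arbitrary ramification}
The proof below compares compactly supported cohomology one stratum at a time. This method goes back to Arnold and Segal; see \cite{KMT} for a similar use.

\begin{prop}\label{stable}
The restriction of $s$ to $\sP_g$ induces an isomorphism $H^j(\sP_{g^+})\to H^j(\sP_g)$ for all $j\leq g/N$.
\end{prop}

\begin{proof}
Let $\Omega=\sigma((\sP_g\cap\sH_g^{<1})\times D)$, and let $Y=\sP_{g^+}\smallsetminus\Omega$. By Poincar\'e--Lefschetz duality, it suffices to prove that
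\[
H_j(\sP_{g^+},\Omega)\cong H_c^{2b^+-j}(Y)
\]
vanishes for $j\leq g/N+1$.

Stratify $\sP_{g^+}$ by the loci $\sP_\mu$ of covers with exactly $\mu_\lambda$ branch points of class $\lambda$. Let $e(\mu)=b^+-\sum_\lambda\mu_\lambda$. By the Riemann existence theorem, $\sP_\mu$ is the union of those components of $\CHur_\mu$ on which the boundary monodromy is trivial. It is a complex manifold of dimension $b^+-e(\mu)$. The strata with $e(\mu)\geq e$ form a closed set, and each stratum with $e(\mu)=e$ is open in that set. So it is enough to prove, for every $\mu$, the vanishing of
\begin{equation}\label{stratum}
H_c^{2b^+-j}(Y\cap\sP_\mu)\cong H_{j-2e(\mu)}(\sP_\mu,\sP_\mu\cap\Omega).
\end{equation}

This is clear if $2e(\mu)>j$, so suppose $2e(\mu)\leq j$. A point of multiplicity $n\geq2$ in the branch divisor contributes $n-1\geq n/2$ to $e(\mu)$. Hence $\mu_\tau\geq b^+-2e(\mu)\geq b^+-j$. Let $\nu$ be obtained from $\mu$ by subtracting $2k-2$ from $\mu_\tau$. Our choice of $N$ gives $(I+1)j+J\leq g<b$, and therefore
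\[
\nu_\tau\geq b-j>Ij+J.
\]
The space $\sP_\mu\cap\Omega$ is homotopy equivalent to the stratum $\sP_\nu\subset\sP_g$. Under this equivalence, its inclusion in $\sP_\mu$ is the composite of the stabilizations by
\[
(1\,2),\,(1\,2),\,(2\,3),\,(2\,3),\,\ldots,\,(k-1\ k),\,(k-1\ k).
\]
By Theorem \ref{LLthm}, this composite $\CHur_\nu\to\CHur_\mu$ is a homology isomorphism in degrees at most $j$. It preserves the boundary monodromy, so the same holds for $\sP_\nu\to\sP_\mu$. Thus \eqref{stratum} vanishes.
\end{proof}

\subsection{The splitting}
Let $S^*\subset H^*(\sH_g)$ be the image of $s^*$. It is a subring. By Lemma \ref{tautframed} and \eqref{kappa}, it contains the image of $R^*(\H_{k,g})$.

\begin{prop}\label{split}
For $j\leq g/N$, the map $H^j_{\sF}(\sH_g)\to H^j(\sH_g)$ is injective, and
\[
H^j(\sH_g)=S^j\oplus H^j_{\sF}(\sH_g).
\]
Moreover, for each $m$ and $h$ there are linear maps
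\[
\Phi:H^j(\sH_g)\to H^{j-2c_{m,h}}(\sZ^\circ_{m,h}),\qquad j\leq g/N,
\]
with the following properties.
\begin{enumerate}
\item $\Phi$ vanishes on $S^j$.
\item $\Phi(\iota_*\gamma)=\gamma|_{\sZ^\circ_{m,h}}$ for $\gamma\in H^{j-2c_{m,h}}(\sZ_{m,h})$.
\item $\Phi(uv)=0$ if $u$ and $v$ both have degree less than $2c_{m,h}$.
\end{enumerate}
\end{prop}

\begin{proof}
By Proposition \ref{stable}, restriction maps $S^j$ isomorphically onto $H^j(\sP_g)$, and likewise in degree $j-1$. The first statement follows from \eqref{gysin}.

To define $\Phi$, project to $H^j_{\sF}(\sH_g)$, restrict to $\sU_m$, and take the summand of \eqref{thom} indexed by $h$. Properties (1) and (2) are immediate. For (3), write $u=u_S+u_{\sF}$ and $v=v_S+v_{\sF}$. Since $S^*$ is a subring, the projection of $uv$ to $H^*_{\sF}(\sH_g)$ is $u_{\sF}v+u_Sv_{\sF}$. The components of $u_{\sF}$ and $v_{\sF}$ in the summand indexed by $h$ vanish for degree reasons. Multiplication by $H^*(\sH_g)$ preserves each summand, so $\Phi(uv)=0$.
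\end{proof}

\section{The Chow ring in composite degree}\label{composite}

In this section we always have $g\geq 2c_{m,h}$. Since $rb'\leq 2c_{m,h}$, it follows that $b''\geq 2k-2$. In particular, Lemma \ref{exist} applies.

\subsection{Indecomposable classes}

\begin{proof}[Proof of Theorem \ref{main}(2)]
Let $c=c_{m,h}$, so that $2c\leq g/N$. Consider the composite
\[
A^c(\H_{k,g})\to H^{2c}(\sH_g)\xrightarrow{\ \Phi\ }H^0(\sZ^\circ_{m,h}).
\]
By Proposition \ref{split}, it kills $R^c(\H_{k,g})$ and every product of two classes of positive codimension. These span the degree $c$ part of the subring in the statement. On the other hand, it sends $z_{m,h}$ to $1$, which is nonzero by Lemma \ref{exist}.

It follows that $A^*(\H_{k,g})$ has an indecomposable class in each degree $c_{m,h}\leq g/2N$. These degrees form an arithmetic progression in $h$, so their number grows linearly with $g$.
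\end{proof}

\subsection{A holomorphic form in genus $10$}
Let $J_{10}$ be the universal Jacobian over the locus of genus $10$ curves without automorphisms. It is a smooth variety of dimension $37$. Fix a smooth projective compactification $T$ of $J_{10}$.

The computation in the next proof is the one behind the theorem of Farkas--Verra \cite{FV} that $\Mb_{10,10}/S_{10}$ has Kodaira dimension $0$. We repeat it because we need a section of the canonical bundle itself, and not of a power.

\begin{lem}\label{form}
There is a nonzero holomorphic $37$-form $\omega$ on $T$.
\end{lem}

\begin{proof}
The canonical class of the stack $\Mb_{10,10}$ is $13\lambda+\sum\psi_a-2\delta$, where $\delta$ is the total boundary \cite{HM,Lo}. Let $\mathcal{D}$ be the closure of the locus where $h^0(p_1+\cdots+p_{10})\geq2$. By Logan \cite{Lo}, it has class
\[
[\mathcal{D}]=-\lambda+\sum_a\psi_a-\sum_{i,S}\binom{\big||S|-i\big|+1}{2}\delta_{i:S},
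\]
where the last sum is over the separating boundary divisors. Let $\mathcal{K}\subset\Mb_{10}$ be the closure of the locus of curves lying on a K3 surface. By Farkas--Popa \cite{FP}, it has class $7\lambda-\delta_0-\sum_{i\geq1}n_i\delta_i$, with every $n_i\geq1$.

Subtract from the canonical class the class of $\mathcal{D}$ and twice the pullback of $\mathcal{K}$. The coefficients of $\lambda$, of the $\psi_a$, and of the nonseparating boundary divisor cancel. What remains is an effective boundary divisor, in which each $\delta_{0:S}$ with $|S|=2$ has coefficient $1$. The Picard group of $\Mb_{10,10}$ is torsion-free \cite{AC}. So there is a holomorphic $37$-form $\tilde\omega$ on $\Mb_{10,10}$ whose divisor is the sum of these three effective divisors.

For a general curve $C$, the form $\tilde\omega$ gives, up to scale, a section of the canonical bundle of $C^{10}$. Its divisor is the sum of $\mathcal{D}$ and the diagonals. Let $\omega_1,\ldots,\omega_{10}$ be a basis of $H^0(\omega_C)$. The section $\det(\omega_a(p_{a'}))$ vanishes on $\mathcal{D}$ and on the diagonals, so the two sections are proportional. Up to scale, the determinant is the pullback of the invariant $10$-form under the generically finite map
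\[
C^{10}\to\Pic^0(C),\qquad (p_1,\ldots,p_{10})\mapsto\O_C(9p_1+\cdots+9p_{10})\otimes\omega_C^{-5}.
\]
Hence $\tilde\omega$ is the pullback of a holomorphic $37$-form $\omega$ on a dense open subset of $J_{10}$. As $\tilde\omega$ is square-integrable, so is $\omega$. Therefore $\omega$ extends holomorphically to $T$.
\end{proof}

\subsection{An uncountable family of cycles}

\begin{proof}[Proof of Theorem \ref{main}(1)]
Let $c=c_{m,10}$, so that $i=c+37$. Let $\Z^\dagger\subset\Z_{m,10}$ be the open substack where $C'$ has no automorphisms. Writing $B$ for the branch divisor of $\rho$, define
\[
\phi:\Z^\dagger\to J_{10}\subset T,\qquad (C\to C'\to\pp^1)\mapsto\big(C',\,\O_{C'}(18B)\otimes\omega_{C'}^{-b''}\big).
\]
Let $\Gamma_0\subset T\times\Z_{m,10}$ be the closure of the graph of $\phi$, and set
\[
\Gamma=(\mathrm{id}\times\iota)_*[\Gamma_0]\in A^{i}(T\times\H_{k,g}).
\]
We use the same names for the pullbacks of these objects to the framed spaces. There we have
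\[
\Gamma_*(\omega)=\iota_*\gamma\in H^{2c+37}(\sH_g),\qquad\text{where }\ \gamma=\Gamma_{0*}(\omega)\in H^{37}(\sZ_{m,10}).
\]
On the open subset $\sZ^\dagger\subset\sZ^\circ_{m,10}$ where $\phi$ is defined, $\gamma$ is the class of $\phi^*\omega$.

We claim that $\phi:\sZ^\dagger\to T$ is dominant. Since $m\geq6$, Brill--Noether theory shows that a general curve $C'$ of genus $10$ has a simply branched map of degree $m$ to $\pp^1$. By Lemma \ref{exist}, a general effective divisor of degree $b''$ on $C'$ is the branch divisor $B$ of a point of $\sZ^\dagger$. As $b''\geq10$, the line bundle $\O_{C'}(B)$ is then general, which proves the claim.

Choose a component of $\sZ^\dagger$ that dominates $T$. On it, $\phi^*\omega$ is a nonzero holomorphic form, and it extends to a smooth projective compactification. By (H4), the restriction of $\gamma$ to $\sZ^\circ_{m,10}$ is nonzero. Now $2c+37\leq 2i\leq g/N$, so Proposition \ref{split}(2) gives $\Gamma_*(\omega)\neq0$.

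By Lemma \ref{BSlem}, the classes $\Gamma_t\in A^i(\H_{k,g})$ take uncountably many values, even after pullback to $\sH_g$. A $\qq$-vector space of countable dimension is countable, so the differences $\Gamma_t-\Gamma_{t'}$ span a space of uncountable dimension. They are homologically trivial because $T$ is connected.
\end{proof}

\section{The Chow ring in degree $4$}\label{deg4}

\subsection{Set up}
In this section we write $\H=\H_{4,g}$, $\Z_h=\Z_{2,h}$, and $\H^{\mathrm f}=\H\smallsetminus\H^{\nf}$. We put
\[
t=\frac{g+3}{4}-4,
\]
so the range in Theorem \ref{main}(3) is $i\leq t-1$. The results of Section \ref{splitting} are not used, and we no longer assume $g\geq N$.

We need the following results of Canning--Larson, which are based on the Casnati--Ekedahl theorem and are collected in \cite[Section 5]{CL}; see also \cite{CLtaut}. They are stated there for a $\mu_2$-gerbe over $\H$, which has the same rational Chow ring and cohomology.
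\begin{enumerate}
\item[(a)] There is a morphism $\H\to\B$ to a smooth quotient stack. The latter parametrizes pairs $(E,F)$ of globally generated bundles on $\pp^1$, of ranks $3$ and $2$ and degree $g+3$, with an isomorphism of their determinants. There is a smooth proper morphism $q:\G\to\B$ of relative dimension $5$ and a rank $6$ bundle $V$ on $\G$, a bundle of restricted principal parts. The pullback of $V$ to $\G\times_\B\H$ has a nowhere vanishing section $\varepsilon$.
\item[(b)] There is an open substack $\B^\circ\subset\B$ whose preimage $\H^\circ\subset\H$ is open in a vector bundle $\X^\circ$ over $\B^\circ$. Put $\G^\circ=q^{-1}(\B^\circ)$. Over $\H^\circ$, the section $\varepsilon$ comes from a surjection $q^*\X^\circ\to V$ of bundles on $\G^\circ$. The kernel $\widetilde\Delta$ of this surjection maps onto $\Delta=\X^\circ\smallsetminus\H^\circ$.
\item[(c)] The complement of $\H^\circ\cap\H^{\nf}$ has codimension at least $t$ in each of $\H^\circ$ and $\H^{\nf}$.
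\item[(d)] For $i<t$, restriction is an isomorphism $R^i(\H)\to A^i(\H^{\nf})$. In that range, these spaces have dimension $2,4,3,2$ for $i=1,2,3,4$, and dimension $1$ for $i\geq5$. By \cite[Section 7.2]{CL}, the classes $a_1$ and $\kappa_1$ span $R^1(\H)$.
\end{enumerate}

The complement of $\B^\circ$ in $\B$ also has codimension at least $t$. Indeed, let $e_1$ be the smallest degree of a summand of $E$ and $f_2$ the largest degree of a summand of $F$. The complement is the locus $2e_1\leq f_2$. With $d=g+3$, the codimension of a splitting stratum is at least $(d-3e_1-2)+\max(0,2f_2-d-1)$. When $2e_1\leq f_2$, this is at least $d/4-3$.

\subsection{The Chow rings of the spaces of towers}
The second paragraph of the next proof recovers a special case of Larson's computation of the Chow ring of the hyperelliptic Picard stack \cite{Lpic}.

\begin{lem}\label{towers}
Suppose $2h+2\leq t$. If $h=0$, then $A^*(\Z_h)=\qq$. If $h\geq1$, then $A^*(\Z_h)=\qq[a_1]/(a_1^2)$, the cycle class map is injective, and $\kappa_1=3(h-1)a_1$ on $\Z_h$.
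\end{lem}

\begin{proof}
The degree of the branch divisor of $\rho$ is $b''=2g+2-4h>2h+2$. First let $h=0$. Then $\beta$ is determined by an unordered pair of distinct points of $C'\cong\pp^1$. So the coarse space of $\Z_0$ is finitely covered by $\M_{0,b''}\times(\pp^2\smallsetminus\text{conic})$, whose Chow ring is $\qq$.

Now let $h\geq1$. Let $\Y$ be the stack of genus $h$ double covers $\beta:C'\to\pp^1$ with a marked ramification point $w$. It is the quotient by $\Gm$ of the space of monic squarefree polynomials $Q$ of degree $2h+1$ with vanishing subleading coefficient. The discriminant is an invertible function of nonzero weight, so $A^*(\Y)=\qq$. Let $\J\to\Y$ be the relative Jacobian. A point of $\J$ is uniquely of the form $\O(D-jw)$, where $D$ is effective of degree $j\leq h$ and contains neither $w$ nor a fiber of $\beta$. For fixed $j$, Mumford's coordinates \cite[Chapter IIIa]{Tata} identify such points with triples of polynomials satisfying
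\[
Q=v^2+uu',\qquad u,u'\text{ monic},\quad\deg u=j,\quad\deg v<j.
\]
So this stratum is the quotient by $\Gm$ of an open subset of a representation. Its Chow ring is generated by classes pulled back from $\Y$, and hence is $\qq$. There is one stratum in each codimension $0,\ldots,h$, so each $A^j(\J)$ has dimension at most $1$, and vanishes for $j>h$. Let $\ell_0$ be the first Chern class of the Poincar\'e bundle, trivialized along $w$, and let $f'$ denote the projection from the universal curve $\C'$. The class $\theta=-\frac12f'_*(\ell_0^2)$ restricts to the theta divisor on each fiber of $\J\to\Y$. Thus $\theta^j\neq0$ for $j\leq h$, and $\theta$ generates $A^*(\J)$.

Let $\Z'\to\Z_h$ be the finite \'etale cover obtained by marking a ramification point $w$ of $\beta$. The cover $\rho$ is given by a line bundle $L$ of degree $e=b''/2$ and a section of $L^{2}$ with simple zeros. So $\Z'$ is open in a vector bundle over $\J\times B\Gm$, and $A^*(\Z')$ is generated by $\theta$ and $x=c_1(w^*L)$. On $\C'$, put $\ell=c_1(L)$ and $K'=c_1(\omega_{f'})$. Since $A^1(\Y)=0$, we have
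\[
\ell=\ell_0+e[w]+x,\qquad K'=(2h-2)[w],\qquad\beta^*c_1(\omega_\pi)=-4[w],\qquad[w]^2=[w]\ell_0=0.
\]
The first jet of the section of $L^2$ vanishes nowhere, which gives $2\ell(2\ell+K')=0$. Restricting this relation to $w$ yields $x^2=0$. Pushing it forward yields
\begin{equation}\label{thetarel}
2ex-2\theta=f'_*(\ell^2)=-(h-1)x.
\end{equation}
Hence $A^*(\Z')$ is spanned by $1$ and $x$. As $c_1(\omega_f)=\rho^*(K'+\ell)$, we also find
\[
a_1=-\tfrac14\cdot2f'_*\big((K'+\ell)\cdot(-4[w])\big)=2x,\qquad\kappa_1=2f'_*\big((K'+\ell)^2\big)=6(h-1)x.
\]

Because $A^*(\Z_h)$ injects into $A^*(\Z')$, it remains to show that $x\neq0$ in $H^2(\Z')$. By \eqref{thetarel}, it suffices to show this for $\theta$. A fiber of $\Z'\to\Y$ is a $\mu_2$-gerbe over the complement of the discriminant in the projective bundle over $\Pic^e(C')$ with fibers $|L^2|$. The discriminant is irreducible, being the image of a projective bundle over $C'\times\Pic^e(C')$. Its class therefore spans the kernel of restriction on $H^2$. That class has positive degree on $|L^2|$, whereas $\theta$ is nonzero and has degree zero there. So $\theta$ is nonzero on the complement.
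\end{proof}

\subsection{Injectivity of the pushforward}
Canning and Larson use the section $\varepsilon$ to show that the relations found on $\H^\circ$ hold on all of $\H$. We use the same section to show that the odd classes arising from dependencies among those relations also extend to $\H$.

\begin{prop}\label{inj4}
For $i\leq t-1$, the map $W_{2i}H^{2i}_{\H^{\mathrm f}}(\H)\to H^{2i}(\H)$ is injective.
\end{prop}

\begin{proof}
Replace $\B$ by a finite-dimensional approximation and make the same base change everywhere. We may then work with differential forms on complex manifolds.

By \eqref{gysin} and strictness for the weight filtration, it suffices to show that every class in $W_{2i}H^{2i-1}(\H^{\nf})$ extends to $\H$. By (c) and (H1), the groups $H^{2i-1}(\H^{\nf})$ and $H^{2i-1}(\H^\circ)$ both restrict isomorphically to $H^{2i-1}(\H^\circ\cap\H^{\nf})$. So we must show that every $y\in W_{2i}H^{2i-1}(\H^\circ)$ extends to $\H$.

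The class $\partial y$ lies in $W_{2i}H^{2i}_\Delta(\X^\circ)$. By (b) and (H3), it is the pushforward of a class
\[
\xi\in H^{2i-2}(\widetilde\Delta)\cong H^{2i-2}(\G^\circ)\cong H^{2i-2}(\G).
\]
The image of $\partial y$ in $H^{2i}(\X^\circ)\cong H^{2i}(\B^\circ)\cong H^{2i}(\B)$ is $q_*(c_6(V)\cdot\xi)$. This class vanishes by exactness. Represent $\xi$ by a closed form on $\G$, and let $\chi$ be the top Chern form of a Hermitian connection on $V$. Then $q_*(\chi\wedge\xi)=d\upsilon$ for some form $\upsilon$ on $\B$.

Chern's transgression formula \cite{Ch} gives a smooth $11$-form $\eta$ on the complement of the zero section of $V$. It is locally integrable on $V$ and satisfies $d\eta=\chi-\delta_0$, where $\delta_0$ is the current of integration along the zero section. Since $\varepsilon$ vanishes nowhere over $\H$, the expression
\[
\zeta=q_*(\varepsilon^*\eta\wedge\xi)-\upsilon
\]
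defines a smooth closed form of degree $2i-1$ on all of $\H$.

Over $\B^\circ$, the map $\varepsilon$ extends to the submersion $q^*\X^\circ\to V$, and the preimage of the zero section is $\widetilde\Delta$. So the same expression extends $\zeta|_{\H^\circ}$ to a current on $\X^\circ$, with
\[
d\zeta=-q_*(\delta_{\widetilde\Delta}\wedge\xi).
\]
This says that, up to sign, $\partial[\zeta|_{\H^\circ}]\in H^{2i}_\Delta(\X^\circ)$ is the pushforward of $\xi$, which is $\partial y$. Hence, for a suitable sign, $y\pm[\zeta|_{\H^\circ}]$ is the restriction of a class in $H^{2i-1}(\X^\circ)\cong H^{2i-1}(\B)$. Both that class and $[\zeta]$ are defined on $\H$, so $y$ extends to $\H$.
\end{proof}

\subsection{Presentation of the ring}

\begin{proof}[Proof of Theorem \ref{main}(3)]
Let $i\leq t-1$. The map $\coprod_h\Z_h\to\H^{\mathrm f}$ is finite and surjective, so excision gives an exact sequence
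\begin{equation}\label{excision}
\bigoplus_hA^{i-2h-2}(\Z_h)\xrightarrow{\ \iota_*\ }A^i(\H)\to A^i(\H^{\nf})\to0.
\end{equation}
We claim that $\iota_*$ is injective. A cover of degree $4$ factors in more than one way only if it is Galois with group $(\mathbb{Z}/2)^2$. Such a cover has $g+3$ branch points, so these covers form a locus of dimension $g$ and codimension $g+3$. Removing this locus and its preimages does not affect the degrees under consideration. So (H2) gives
\[
\bigoplus_hH^{2i-4h-4}(\Z_h)\cong H^{2i}_{\H^{\mathrm f}}(\H).
\]
By Lemma \ref{towers}, the first term of \eqref{excision} injects into this group, and its image has weight $2i$. The claim now follows from Proposition \ref{inj4}.

By (d), the subspace $R^i(\H)$ maps isomorphically onto $A^i(\H^{\nf})$. Thus, in degrees at most $t-1$, the classes
\[
z_h\quad(h\geq0)\qquad\text{and}\qquad a_1z_h\quad(h\geq1)
\]
form a basis for a complement of $R^*(\H)$ in $A^*(\H)$. There is one such class in degree $2$, none in degrees $1$ and $3$, and one in each degree $i\geq4$. Adding the dimensions in (d) gives the table in the theorem.

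For any $u\in A^*(\H)$, we have $u\cdot z_h=\iota_*\iota^*u$. By Lemma \ref{towers}, all the relations listed in the theorem hold in the stated range. The ring presented there is spanned by $R^*(\H)$ and the classes above, because $a_1$ and $\kappa_1$ span $R^1(\H)$. It therefore maps isomorphically onto $A^*(\H)$ in degrees at most $t-1=\frac{g-17}{4}$.
\end{proof}

\end{document}
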